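\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{\bf Convex bodies whose centroid and Santal\'o point lie near opposite ends of a chord
\footnote{Keywords: centroid, Santal\'o point, measures of symmetry, maximal correlation.
Mathematics Subject Classification: 52A20, 52A40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the largest possible distance between the centroid and the Santal\'o point of a convex
body in $\R^n$, relative to the length of the chord through them, is $1-\kappa/n+o(1/n)$.
The constant $\kappa$ is given by an extremal problem for convex cones and lies between $4$ and $10.16$.
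\end{abstract}

\section{Introduction. The main theorem.}

Affine invariant points of convex bodies go back to Gr\"unbaum's survey \cite{Gr} on measures of
symmetry. All of them coincide when the body has enough symmetries, so the distance between two of
them measures a lack of symmetry. For the centroid $g(K)$ and the Santal\'o point $s(K)$ of a convex
body $K$ in $\R^n$, Meyer, Sch\"utt and Werner \cite{MSW1,MSW2} introduced
$$
d(K)=\frac{\|g(K)-s(K)\|_2}{\operatorname{vol}_1(\ell\cap K)},
$$
where $\ell$ is the line through the two points, and $d(K)=0$ if they are equal. Let $D_n$ be the
supremum of $d(K)$ over all convex bodies in $\R^n$.

The main theorem of \cite{MSW1} says that $D_n$ does not tend to $0$. For the bodies constructed
there, $d$ stays asymptotically between two positive constants smaller than $1/5$. In the other
direction $D_n\le 1-\frac{2}{n+1}$, see \cite{MSW2,Mo}. The same upper bound holds for the centers
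of the John and L\"owner ellipsoids, and Mordhorst \cite{Mo} proved that for this pair the order
$1/n$ is correct. Safronenko \cite{Sa} did the same for the centroid paired with either of these
centers; see also Huang \cite{Hu}. For the centroid and the Santal\'o point we know of no improvement
of the bounds above. We prove that $D_n$ tends to $1$, and we find the second term of its expansion.

\begin{thm}\label{main}
There is a constant $\kappa$ with
\begin{equation}\label{bounds}
4\le\kappa\le\frac{2}{1-\sqrt{\pi^2/6-1}}=10.156\ldots
\end{equation}
such that
$$
D_n=1-\frac{\kappa}{n}+o\Big(\frac1n\Big).
$$
Moreover, there are convex bodies $C_n$ in $\R^n$ such that, for all large $n$,
$$
\frac{\|g(C_n)-s(C_n)\|_2}{\operatorname{vol}_1(\ell\cap C_n)}
=\frac{\|g(C_n)-s(C_n)\|_2}{w(C_n)}=1-\frac{\kappa}{n}+o\Big(\frac1n\Big),
$$
where $w(C_n)$ is the width of $C_n$ in the direction of $\ell$.
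\end{thm}

In particular, the bound $1-\frac2{n+1}$ has the right order but not the right constant.

The proof gives a formula for $\kappa$. Let $\Gamma\subset\R^k$ be a proper cone, that is, a closed
convex cone with nonempty interior that contains no line, and let
$\Gamma^*=\{y:\ip xy\ge0\text{ for all }x\in\Gamma\}$. For $b\in\inte\Gamma^*$ let $\mu(\Gamma,b)$ be
the probability measure on $\Gamma$ with density proportional to $e^{-\ip xb}$. For
$a\in\inte\Gamma$ and $b\in\inte\Gamma^*$ put
$$
T(\Gamma,a,b)=\sup\big(\ip{\E X}{\E Y}-\E\ip XY\big),
$$
where the supremum is over all couplings of $X$ with law $\mu(\Gamma,b)$ and $Y$ with law
$\mu(\Gamma^*,a)$. The independent coupling shows that $T\ge0$. Then
\begin{equation}\label{kappa}
\kappa=\frac{2}{1-\sqrt\rho},\qquad\text{where}\qquad
\rho=\inf_{k,\Gamma,a,b}\ \frac{\ip ab\;T(\Gamma,a,b)}{k^2}.
\end{equation}

The upper bound in (\ref{bounds}) comes from the half-line $\Gamma=[0,\infty)$. The lower bound
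comes from Kuperberg's reverse Santal\'o inequality \cite{Ku}. A recent preprint \cite{OA} proves
Mahler's conjecture,
\begin{equation}\label{mahler}
|K|\,|(K-s(K))^\circ|\ge\frac{(n+1)^{n+1}}{(n!)^2}
\qquad\text{for all convex bodies $K$ in $\R^n$.}
\end{equation}
With (\ref{mahler}) in place of Kuperberg's inequality, our proof gives
\begin{equation}\label{better}
\kappa\ge\frac{2}{1-\sqrt{e/(2\pi)}}=5.843\ldots
\end{equation}
Nothing else in this paper depends on \cite{OA}. We have not been able to compute $\rho$. We suspect
that the half-line is extremal, so that the upper bound in (\ref{bounds}) is an equality, but we have
no proof of this.

\vskip 3mm
We use the following notation. $|K|$ is the volume of $K$ in its affine hull, $h_K$ is the support
function, $\operatorname{co}$ is the convex hull and $B_2^m$ is the Euclidean unit ball. For
$x\in\inte K$ we write $K^x=(K-x)^\circ$. The Santal\'o point is the unique minimizer of
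$x\mapsto|K^x|$. For convex bodies $A,B$ in $\R^m$, the mixed volume $V_1(A,B)$ is defined by
$|A+tB|=|A|+mV_1(A,B)\,t+O(t^2)$ as $t\downarrow0$. It is increasing in both bodies. For this and for
the inequalities of Brunn--Minkowski, Minkowski and Blaschke--Santal\'o we refer to \cite{Sch}.
If $0\in\inte B$, then
\begin{equation}\label{polar}
\int_{\R^m}e^{-\lambda h_B(w)}\,dw=\lambda^{-m}\,m!\,|B^\circ|\qquad(\lambda>0).
\end{equation}
We denote by $W_B$ a random vector with density proportional to $e^{-h_B}$. Differentiating
(\ref{polar}) gives $\E\,h_B(W_B)=m$.

\vskip 3mm
We now describe the bodies. As in \cite{MSW1}, they are convex hulls of two parallel faces.
Call a pair $(A,B)$ of convex bodies in $\R^m$ {\em admissible} if there is a group of orthogonal maps
that preserves both bodies and has $0$ as its only fixed point. Then $0$ is the centroid and the
Santal\'o point of both. For such a pair let
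$$
M(A,B)=\operatorname{co}[(A,0),(B,1)]\subset\R^{m+1}
$$
and
$$
\alpha(A,B)=\frac{V_1(A,B)}{|A|},\qquad \beta(A,B)=\frac1m\,\E\,h_A(W_B).
$$
These two numbers control the heights of the two points.

\begin{prop}\label{heights}
Let $(A,B)$ be admissible in $\R^m$, with $\alpha=\alpha(A,B)<1$ and $\beta=\beta(A,B)<1$. Then the
centroid and the Santal\'o point of $M(A,B)$ are $t_ge_{m+1}$ and $t_se_{m+1}$, where
$$
t_g\le\frac1{m(1-\alpha)},\qquad t_s\ge1-\frac1{m(1-\beta)}.
$$
\end{prop}

The last coordinate axis meets $M(A,B)$ in a segment of length $1$, and the width in this direction is
also $1$. Replacing $A$ by $\lambda A$ divides $\alpha$ by $\lambda$ and multiplies $\beta$ by
$\lambda$. So we can always arrange that $\alpha=\beta$, and what we need is $\alpha\beta<1$.
To get it, we cut off from $B$ a part that has almost no volume but carries a fixed proportion of the
support function.

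A simple example already gives the right order. Let $B=[-1,1]^m$ and $A=B\cap RB_2^m$, with
$R^2=m/3+m^{2/3}$. By Chebyshev's inequality $|A|/|B|\to1$, hence
$$
\alpha(A,B)\le\frac{V_1(B,B)}{|A|}=\frac{|B|}{|A|}\longrightarrow1.
$$
The coordinates of $W_B$ are independent with density $\frac12e^{-|t|}$, hence
$$
\beta(A,B)\le\frac Rm\,\E\|W_B\|_2\le\frac{R\sqrt{2m}}m\longrightarrow\sqrt{\frac23}.
$$
Since $2/(1-(2/3)^{1/4})<20.8$, Proposition \ref{heights} shows that for large $m$
$$
d\Big(M\big((3/2)^{1/4}A,\,B\big)\Big)\ge1-\frac{21}{m+1}.
$$

For the sharp constant we optimize over all pairs. Let $\gamma_m$ be the infimum of
$\sqrt{\alpha(A,B)\beta(A,B)}$ over the admissible pairs in $\R^m$, and let $\gamma=\inf_m\gamma_m$.

\begin{prop}\label{pairs}
(i) $\lim_{m\to\infty}\gamma_m=\gamma$.

(ii) $\gamma^2\ge1/4$, and (\ref{mahler}) implies $\gamma^2\ge e/(2\pi)$.

(iii) $\gamma^2\le\rho\le\pi^2/6-1$.
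\end{prop}

The last proposition shows that no other convex body does asymptotically better.

\begin{prop}\label{converse}
$\displaystyle\liminf_{n\to\infty}\,n(1-D_n)\ge\frac2{1-\sqrt\rho}$.
\end{prop}

Some ideas in the proofs come from earlier work. Klartag \cite{Kl} intersected a body with a Euclidean
ball, in the manner of our example, to disprove a conjecture of Kuperberg. The same paper studies
centroids and Santal\'o points through exponential measures on cones, as we do in Section 4.
Fathi \cite{Fa} and Gozlan \cite{Go} related optimal couplings to the direct and the reverse
Santal\'o inequalities. Convex hulls of two parallel faces are also used in \cite{Sa} and by Huang and
Rudelson \cite{HR}. In \cite{HR} the centroid and the Santal\'o point are close to the same face.

\vskip 3mm\noindent
{\bf Proof of Theorem \ref{main}.}
By Proposition \ref{pairs} (i) and rescaling, there are admissible pairs $(A_m,B_m)$ in $\R^m$ with
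$\alpha(A_m,B_m)=\beta(A_m,B_m)\to\gamma$. By (iii), $\gamma<1$. Let $C_{m+1}=M(A_m,B_m)$.
By Proposition \ref{heights}, for large $n$ the line $\ell$ is the last coordinate axis and
$\operatorname{vol}_1(\ell\cap C_n)=w(C_n)=1$. Propositions \ref{heights}, \ref{pairs} (iii) and
\ref{converse} give, in this order,
$$
\limsup_{n\to\infty}n\big(1-d(C_n)\big)\le\frac2{1-\gamma}\le\frac2{1-\sqrt\rho}
\le\liminf_{n\to\infty}n(1-D_n).
$$
Since $d(C_n)\le D_n$, both $n(1-d(C_n))$ and $n(1-D_n)$ converge to the number $\kappa$ in
(\ref{kappa}), and $\gamma^2=\rho$. The bounds (\ref{bounds}) and (\ref{better}) follow from
Proposition \ref{pairs} (ii) and (iii). $\square$

\section{Proof of Proposition \ref{heights}}

Write $M=M(A,B)$. The symmetries of the pair act on $M$ and fix only the last coordinate axis.
Hence both points lie on this axis.

The section of $M$ at height $t$ has volume $v(t)=|(1-t)A+tB|$, and $v'(0)=-m(1-\alpha)v(0)$.
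By the Brunn--Minkowski inequality $v$ is log-concave, so $v'\le-m(1-\alpha)v$ on $[0,1]$. Therefore
$$
m(1-\alpha)\int_0^1t\,v(t)\,dt\le-\int_0^1t\,v'(t)\,dt=\int_0^1v(t)\,dt-v(1)\le\int_0^1v(t)\,dt .
$$
This is the estimate for $t_g$.

For $0<t<1$, the support function of $M-te_{m+1}$ at $(w,y)\in\R^m\times\R$ is
$\max\{h_A(w),h_B(w)+y\}-ty$. We apply (\ref{polar}) and substitute $y=h_A(w)-h_B(w)+z$.
As $\int_\R e^{tz-\max\{z,0\}}dz=\frac1{t(1-t)}$, we obtain
$$
(m+1)!\,|M^{te_{m+1}}|=\frac{e^{G(t)}}{t(1-t)},\qquad
G(t)=\log\int_{\R^m}e^{-(1-t)h_A(w)-th_B(w)}\,dw .
$$
The function $G$ is smooth and convex in a neighborhood of $[0,1]$, and
$$
G'(1)=\E\,h_A(W_B)-\E\,h_B(W_B)=-m(1-\beta).
$$
Since $t_s$ minimizes $G(t)-\log t-\log(1-t)$,
$$
\frac1{1-t_s}=\frac1{t_s}-G'(t_s)\ge-G'(1)=m(1-\beta).\qquad\square
$$

\section{Proof of Proposition \ref{pairs}}

The main work is in part (iii), where an admissible pair has to be made from a cone. We set up the
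construction, estimate $\alpha$ and $\beta$ in a series of lemmas, and prove the proposition at the
end of the section.

Fix a proper cone $\Gamma\subset\R^k$, points $a\in\inte\Gamma$ and $b\in\inte\Gamma^*$, and
$\varepsilon>0$. Write $T=T(\Gamma,a,b)$. Let $X,X_1,X_2,\dots$ be independent with law
$\mu(\Gamma,b)$, and let $Y,Y_1,Y_2,\dots$ be independent with law $\mu(\Gamma^*,a)$.
The cost $\ip xy$ is continuous and nonnegative on $\Gamma\times\Gamma^*$. By Kantorovich duality
\cite[Theorem 1.3]{Vi}, there are bounded continuous functions $\varphi$ on $\Gamma$ and $\psi$ on
$\Gamma^*$ with
\begin{equation}\label{dual}
\varphi(x)+\psi(y)\le\ip xy,\qquad
\E\varphi(X)+\E\psi(Y)\ge\ip{\E X}{\E Y}-T-\varepsilon .
\end{equation}

For $j\ge2$ let
$$
H=\Big\{x=(x_1,\dots,x_j)\in(\R^k)^j:\ \sum_{i=1}^jx_i=0\Big\},\qquad m=\dim H=k(j-1),
$$
and for $c\in\R^k$ let
$$
S(c)=\{x\in H:\ c+x_i\in\Gamma\text{ for all }i\}.
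$$
If $c\in\inte\Gamma$, this is a convex body in $H$. It is bounded because
$\sum_i\ip{c+x_i}b=j\ip cb$.

The map $(c,x)\mapsto(c+x_i)_{i\le j}$ is a linear isomorphism from $\R^k\times H$ to $(\R^k)^j$.
In the coordinates $(c,x)$, the density of $(X_1,\dots,X_j)$ is proportional to
$e^{-j\ip cb}1_{S(c)}(x)$. Hence the average $\frac1j\sum_{i\le j}X_i$ has the continuous density
\begin{equation}\label{fj}
f_j(c)=\mathrm{const}\cdot e^{-j\ip cb}\,|S(c)|.
\end{equation}
Let $c_j\in\inte\Gamma$ be a point where $f_j$ is maximal. The density $f$ of $X$ is bounded and has
finite second moments. So, by the local central limit theorem \cite[Theorem 19.1]{BR},
$j^{-k/2}f_j(\E X+z/\sqrt j)$ converges uniformly in $z$ to a centered Gaussian density. Consequently
\begin{equation}\label{mode}
c_j\to\E X,\qquad f_j(c_j)\to\infty .
\end{equation}
We define
$$
B=S(a),\qquad A=\operatorname{co}(A_0),\qquad
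A_0=\Big\{x\in S(c_j):\ \sum_{i=1}^j\varphi(c_j+x_i)\ge j\big(\E\varphi(X)-\varepsilon\big)\Big\}.
$$
For $\Gamma=[0,\infty)$, the body $B$ is a regular simplex and $A$ is a simplex with a small part of
its volume cut off.

\begin{lemma}\label{alpha}
For large $j$ the pair $(A,B)$ is admissible in $H$, and
$$
\limsup_{j\to\infty}\alpha(A,B)\le\frac{\ip ab}k .
$$
\end{lemma}

\noindent{\bf Proof.}
We parametrize $S(c_j)$ by the $j-1$ vectors $c_j+x_1,\dots,c_j+x_{j-1}$. Then
$f_j(c_j)$ is $j^k$ times the integral of $\prod_{i\le j}f(c_j+x_i)$ over $S(c_j)$, and the integrand
is constant. We restrict this integral to $S(c_j)\setminus A_0$ and bound the last factor by
$\|f\|_\infty$. This gives
$$
f_j(c_j)\,\frac{|S(c_j)\setminus A_0|}{|S(c_j)|}\le j^k\|f\|_\infty\,
\mathbb P\Big(\sum_{i=1}^{j-1}\varphi(X_i)<j\big(\E\varphi(X)-\varepsilon\big)+\|\varphi\|_\infty\Big).
$$
By Hoeffding's inequality the probability is exponentially small in $j$. By (\ref{mode}),
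$|A|/|S(c_j)|\to1$. In particular, $A$ is a convex body for large $j$. The permutations of
$x_1,\dots,x_j$ preserve $A$ and $B$ and fix only the point $0$ of $H$, so the pair is admissible.

For $t\ge0$ we have $S(c_j)+tB\subset S(c_j+ta)$. By (\ref{fj}) and the choice of $c_j$,
$$
|S(c_j)+tB|\le|S(c_j+ta)|\le e^{jt\ip ab}\,|S(c_j)|.
$$
There is equality at $t=0$. Comparing the derivatives there, we get
$$
mV_1(A,B)\le mV_1(S(c_j),B)\le j\ip ab\,|S(c_j)|.
$$
We divide by $m|A|$ and use $j/m\to1/k$. $\square$

\vskip 3mm
To estimate $\beta$, we compare $W_B$ with the random vector
$$
\widetilde W=(\bar Y-Y_1,\dots,\bar Y-Y_j)\in H,\qquad \bar Y=\frac1j\sum_{i=1}^jY_i .
$$

\begin{lemma}\label{compare}
The density of $W_B$ is at most $(ej)^k$ times the density of $\widetilde W$.
\end{lemma}

\noindent{\bf Proof.}
For $w\in H$ let $F(w)=\{z\in\R^k:\ z-w_i\in\Gamma^*\text{ for all }i\}$. The density of
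$\widetilde W$ is proportional to
$$
Q(w)=\int_{F(w)}e^{-j\ip az}\,dz .
$$
We claim that
\begin{equation}\label{hB}
h_B(w)=\min_{z\in F(w)}j\ip az .
\end{equation}
If $x\in B$ and $z\in F(w)$, then $0\le\sum_i\ip{a+x_i}{z-w_i}=j\ip az-\ip xw$. This gives one
inequality. For the other, note that $B=H\cap(\Gamma-a)^j$ and that $0$ is an interior point of
$(\Gamma-a)^j$. By the Hahn--Banach theorem, the functional $\ip\cdot w$ on $H$ extends to a functional
$-\ip\cdot y$ on $(\R^k)^j$ that is at most $h_B(w)$ on $(\Gamma-a)^j$. Then all $y_i$ lie in
$\Gamma^*$ and $\sum_i\ip a{y_i}\le h_B(w)$. As $y+w$ is orthogonal to $H$, there is $z$ with
$y_i=z-w_i$ for all $i$. Thus $z\in F(w)$ and $j\ip az\le h_B(w)$, which proves (\ref{hB}).

Let $z_0$ be a minimizer in (\ref{hB}). Then $z_0+\Gamma^*\subset F(w)$. Averaging over $i$ shows that
$F(w)\subset\Gamma^*$, and on $F(w)$ we have $j\ip az\ge\ip az+(1-\frac1j)h_B(w)$. Hence, with
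$Z=\int_{\Gamma^*}e^{-\ip az}dz$,
$$
Zj^{-k}e^{-h_B(w)}\le Q(w)\le Ze^{-(1-\frac1j)h_B(w)} .
$$
Since $(1-\frac1j)^{-m}\le e^k$, the right inequality and (\ref{polar}) give
$\int_HQ\le Ze^k\int_He^{-h_B}$. Together with the left inequality this proves the lemma. $\square$

\begin{lemma}\label{beta}
$\displaystyle\limsup_{j\to\infty}\beta(A,B)\le\frac{T+3\varepsilon}k$.
\end{lemma}

\noindent{\bf Proof.}
For $c\in\R^k$ put $\zeta_c(y)=\ip cy-\psi(y)-\E\varphi(X)+\varepsilon$. If $x\in A_0$, then by
$\sum_ix_i=0$ and the first inequality in (\ref{dual}),
$$
\ip x{\widetilde W}=\sum_{i=1}^j\ip{c_j}{Y_i}-\sum_{i=1}^j\ip{c_j+x_i}{Y_i}
\le\sum_{i=1}^j\zeta_{c_j}(Y_i).
$$
So the right-hand side is an upper bound for $h_A(\widetilde W)$.

The second inequality in (\ref{dual}) says that $\E\,\zeta_{\E X}(Y)\le T+2\varepsilon$. Hence we can
fix a small $\lambda>0$ such that $a-\lambda\E X\in\inte\Gamma$ and
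$$
\log\E\,e^{\lambda\zeta_c(Y)}<\lambda(T+3\varepsilon)
$$
for $c=\E X$. By (\ref{mode}) and dominated convergence, this inequality also holds for $c=c_j$ when
$j$ is large. Jensen's inequality and Lemma \ref{compare} now give
$$
\lambda\,\E\,h_A(W_B)\le\log\E\,e^{\lambda h_A(W_B)}
\le k\log(ej)+\log\E\,e^{\lambda h_A(\widetilde W)}
\le k\log(ej)+j\lambda(T+3\varepsilon).
$$
We divide by $\lambda m$ and let $j\to\infty$. $\square$

\vskip 3mm\noindent
{\bf Proof of Proposition \ref{pairs}.}
(i) Let $(A,B)$ and $(A',B')$ be admissible in $\R^m$ and $\R^{m'}$. Then $(A\times A',B\times B')$ is
admissible. We have $|A\times A'+t(B\times B')|=|A+tB|\,|A'+tB'|$, and the support function of a
product is the sum of the support functions. Therefore
$$
(m+m')\,\alpha(A\times A',B\times B')=m\,\alpha(A,B)+m'\alpha(A',B'),
$$
and the same identity holds for $\beta$. If we first rescale $A$ and $A'$ so that $\alpha=\beta$ for
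each pair, we obtain $(m+m')\gamma_{m+m'}\le m\gamma_m+m'\gamma_{m'}$. Now (i) follows from Fekete's
lemma.

(ii) Let $(A,B)$ be admissible in $\R^m$. Minkowski's first inequality says that
$\alpha^m\ge|B|/|A|$. By (\ref{polar}) and Jensen's inequality,
$$
\frac{\beta^m|A^\circ|}{|B^\circ|}=\E\exp\Big(h_B(W_B)-\frac{h_A(W_B)}\beta\Big)\ge e^{m-m}=1 .
$$
As $s(A)=0$, the Blaschke--Santal\'o inequality yields
$$
(\alpha\beta)^m\ge\frac{|B|\,|B^\circ|}{|A|\,|A^\circ|}\ge\frac{|B|\,|B^\circ|}{|B_2^m|^2}.
$$
By \cite[Corollary 1.8]{Ku}, the last quotient is at least $4^m\binom{2m}m^{-2}\ge4^{-m}$ for every
convex body $B$ with $0\in\inte B$. Hence $\gamma^2\ge1/4$. If we use (\ref{mahler}) instead, then (i)
and Stirling's formula give
$$
\gamma^2\ge\lim_{m\to\infty}\Big(\frac{(m+1)^{m+1}}{(m!)^2\,|B_2^m|^2}\Big)^{1/m}=\frac e{2\pi}.
$$

(iii) Lemmas \ref{alpha} and \ref{beta} show that $\gamma^2\le\ip ab(T+3\varepsilon)/k^2$. Since
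$\varepsilon$ and $(\Gamma,a,b)$ were arbitrary, $\gamma^2\le\rho$. Finally, take $\Gamma=[0,\infty)$
and $a=b=1$. Then $X$ and $Y$ are standard exponential variables. By the rearrangement inequality,
$\E XY$ is smallest when $X=-\log U$ and $Y=-\log(1-U)$, with $U$ uniform on $[0,1]$. Thus
$$
\rho\le T=1-\int_0^1\log t\,\log(1-t)\,dt=\frac{\pi^2}6-1.\qquad\square
$$

\section{Proof of Proposition \ref{converse}}

We show that if $d(K)$ is close to $1$, then the cone over $K$ is a good competitor in
(\ref{kappa}). We need two facts about exponential measures on cones.

\begin{lemma}\label{expo}
Let $X$ have law $\mu(\Gamma,b)$, where $\Gamma\subset\R^N$ is a proper cone.

(i) $\E\ip Xb=N$.

(ii) Let $v\in\Gamma\setminus\{0\}$ and $R=\max\{t:\ X-tv\in\Gamma\}$. Then $R$ is exponentially
distributed with mean $1/\ip vb$, and $\E X-v/\ip vb\in\Gamma$.
\end{lemma}

\noindent{\bf Proof.}
For (i), differentiate $\int_\Gamma e^{-\lambda\ip xb}dx=\lambda^{-N}\int_\Gamma e^{-\ip xb}dx$ at
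$\lambda=1$. For (ii), note that $\mathbb P(R\ge t)=\mathbb P(X\in\Gamma+tv)=e^{-t\ip vb}$ for
$t\ge0$, and that $\E(X-Rv)\in\Gamma$. $\square$

\vskip 3mm
Let $K$ be a convex body in $\R^n$ with $g=g(K)\ne s=s(K)$, and let $N=n+1$. We identify $K$ with
$K\times\{1\}\subset\R^N$ and let $\Gamma=\{tx:\ x\in K,\ t\ge0\}$. Let $\ell\cap K=[p,q]$, with the
points in the order $p,g,s,q$. Supporting hyperplanes of $K$ at $p$ and $q$ give $u,v\in\Gamma^*$ with
$$
\ip pu=\ip qv=0,\qquad\ip qu=\ip pv=1 .
$$
On $\ell$ we have $\ip xu+\ip xv=1$. Put $\sigma=N\ip gu$ and $\tau=N\ip sv$. Then
\begin{equation}\label{sum}
N\big(1-d(K)\big)=\sigma+\tau .
\end{equation}

Let $X_0$ have law $\mu(\Gamma,e_N)$ and let $Y$ have law $\mu(\Gamma^*,Ns)$. Then
\begin{equation}\label{means}
\E X_0=Ng,\qquad\E Y=e_N .
\end{equation}
The first identity follows by integrating over the sections $tK$ of $\Gamma$. For the second,
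(\ref{polar}) gives $\int_{\Gamma^*}e^{-\ip xy}dy=n!\,|K^x|$ for $x$ in the relative interior of $K$.
This is minimal at $x=s$, so the first $n$ coordinates of $\E Y$ vanish. The last one is $1$ by
Lemma \ref{expo} (i).

By Lemma \ref{expo} (ii) and (\ref{means}), we have $Ng-x\in\Gamma$ for all $x\in K$, and
$e_N-v/\tau\in\Gamma^*$. Hence
\begin{equation}\label{range}
\ip xu\le\sigma\quad\text{and}\quad\ip xv\le\tau\qquad\text{for all }x\in K .
\end{equation}
In particular $\sigma\ge1$ and $\tau\ge1$.

\begin{lemma}\label{laplace}
Let $\theta,\eta\ge0$ with $\theta\sigma+\eta\tau<1$, and let
$\Lambda(\theta,\eta)=\log\E\,e^{\ip{X_0}{\theta u+\eta v}}$. Then
$$
\eta(N-\sigma)\le\Lambda(\theta,\eta)\le-n\log(1-\eta\tau)-\log(1-\theta\sigma-\eta\tau).
$$
\end{lemma}

\noindent{\bf Proof.}
The lower bound follows from Jensen's inequality, since $\ip{X_0}u\ge0$ and
$\E\ip{X_0}v=N\ip gv=N-\sigma$.

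The variable $\ip{X_0}u$ is nonnegative, has a log-concave density and has mean $\sigma$. The $i$-th
moment of such a variable is at most $i!\,\sigma^i$, see \cite{BMP}. Therefore
$\Lambda(\theta,0)\le-\log(1-\theta\sigma)$ whenever $\theta\sigma<1$. By (\ref{range}),
$\ip xv\le\tau\ip x{e_N}$ on $\Gamma$. We insert this in the integral and substitute
$x\mapsto x/(1-\eta\tau)$. This gives
$$
\Lambda(\theta,\eta)\le-N\log(1-\eta\tau)+\Lambda\Big(\frac\theta{1-\eta\tau},0\Big),
$$
and the upper bound follows. $\square$

\begin{lemma}\label{tilt}
Let $0<\delta<1/2$, and put
$$
\theta=\frac{1-\delta}\sigma,\qquad\eta=\frac{\delta^2}{4\tau},\qquad
P=\frac1\delta\,e^{-\eta(\delta N-\sigma)} .
$$
Then
$$
\rho\le\Big(1-\theta+\frac\tau N\Big)
\Big(1+\delta+\frac{\log(2/\delta^2)}{\delta N}-\frac{(1-\delta)(1-\sqrt{2P})}\tau\Big).
$$
\end{lemma}

\noindent{\bf Proof.}
Let $b=e_N-\theta u-\eta v$. By (\ref{range}), $\ip xb\ge\delta-\delta^2/4>0$ on $K$, so
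$b\in\inte\Gamma^*$. Let $X$ have law $\mu(\Gamma,b)$. We estimate $\ip{Ns}b$ and $T(\Gamma,Ns,b)$.
First, since $\ip su=1-\tau/N$ and $\theta\le1$,
\begin{equation}\label{one}
\ip{Ns}b\le N(1-\theta)+\tau .
\end{equation}

The function $\lambda\mapsto\Lambda(\lambda\theta,\lambda\eta)$ is convex and nonnegative on
$[0,1+\delta]$. Its derivative at $1$ is $\E\ip X{\theta u+\eta v}$, which equals $\E\ip X{e_N}-N$ by
Lemma \ref{expo} (i). We have $(1+\delta)\theta\sigma=1-\delta^2$ and
$(1+\delta)\eta\tau\le\delta^2/2$. Thus (\ref{means}) and Lemma \ref{laplace} give
\begin{equation}\label{two}
\ip{\E X}{\E Y}\le N+\frac1\delta\,\Lambda\big((1+\delta)\theta,(1+\delta)\eta\big)
\le N(1+\delta)+\frac1\delta\log\frac2{\delta^2}.
\end{equation}

Let $\Omega$ be the event $\{\ip Xv<(1-\delta)N\}$. The law of $X$ has density
$e^{\ip x{\theta u+\eta v}-\Lambda(\theta,\eta)}$ with respect to the law of $X_0$. By both bounds in
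Lemma \ref{laplace},
$$
\mathbb P(\Omega)\le e^{\eta(1-\delta)N+\Lambda(\theta,0)-\Lambda(\theta,\eta)}
\le\frac1\delta\,e^{\eta(1-\delta)N-\eta(N-\sigma)}=P .
$$
Now consider any coupling of $X$ and $Y$, and let $R=\max\{t:\ Y-tv\in\Gamma^*\}$. By Lemma
\ref{expo} (ii), $\E R=1/\tau$ and $\E R^2=2/\tau^2$. As $X\in\Gamma$ and $Y-Rv\in\Gamma^*$, we have
$\ip XY\ge R\ip Xv\ge0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{three}
\E\ip XY\ge(1-\delta)N\big(\E R-\E(R1_\Omega)\big)\ge\frac{(1-\delta)N(1-\sqrt{2P})}\tau .
\end{equation}
The lemma follows from (\ref{one}), (\ref{two}), (\ref{three}) and
$\rho\le\ip{Ns}b\,T(\Gamma,Ns,b)/N^2$. $\square$

\vskip 3mm\noindent
{\bf Proof of Proposition \ref{converse}.}
We may assume that $L=\liminf n(1-D_n)$ is finite. Choose convex bodies $K_n$ in $\R^n$, along a
sequence of dimensions, with $n(1-d(K_n))\to L$. Let $\sigma_n,\tau_n\ge1$ be the corresponding
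numbers. By (\ref{sum}), after passing to a subsequence, $\sigma_n\to\sigma$ and $\tau_n\to\tau$ with
$\sigma+\tau=L$.

We apply Lemma \ref{tilt} to $K_n$ with $\delta$ fixed. As $n\to\infty$, the number $\eta$ stays
bounded away from $0$, so $P\to0$. Letting first $n\to\infty$ and then $\delta\to0$, we obtain
$$
\rho\le\Big(1-\frac1\sigma\Big)\Big(1-\frac1\tau\Big).
$$
By the inequalities between the geometric, arithmetic and harmonic means,
$$
\sqrt\rho\le1-\frac12\Big(\frac1\sigma+\frac1\tau\Big)\le1-\frac2{\sigma+\tau}=1-\frac2L .
$$
Hence $L\ge2/(1-\sqrt\rho)$. $\square$

\begin{thebibliography}{99}

\bibitem{BMP} R.~E. Barlow, A.~W. Marshall and F. Proschan, {\em Properties of probability
distributions with monotone hazard rate}, Ann. Math. Statist. 34 (1963), 375--389.

\bibitem{BR} R.~N. Bhattacharya and R. Ranga Rao, {\em Normal Approximation and Asymptotic
Expansions}, Wiley, 1976.

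\bibitem{Fa} M. Fathi, {\em A sharp symmetrized form of Talagrand's transport-entropy inequality for
the Gaussian measure}, arXiv:1806.06389.

\bibitem{Go} N. Gozlan, {\em The deficit in the Gaussian log-Sobolev inequality and inverse Santal\'o
inequalities}, arXiv:2007.05255.

\bibitem{Gr} B. Gr\"unbaum, {\em Measures of symmetry for convex sets}, Proc. Sympos. Pure Math. 7
(1963), 233--270.

\bibitem{Hu} H. Huang, {\em John ellipsoid and the center of mass of a convex body}, Discrete Comput.
Geom. 60 (2018).

\bibitem{HR} H. Huang and M. Rudelson, {\em Hardness of approximation of centered convex bodies by
polytopes}, arXiv:2602.23034.

\bibitem{Kl} B. Klartag, {\em Isotropic constants and Mahler volumes}, Adv. Math. 330 (2018);
arXiv:1710.08084.

\bibitem{Ku} G. Kuperberg, {\em From the Mahler conjecture to Gauss linking integrals}, Geom. Funct.
Anal. 18 (2008); arXiv:math/0610904.

\bibitem{MSW1} M. Meyer, C. Sch\"utt and E.~M. Werner, {\em A convex body whose centroid and
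Santal\'o point are far apart}, arXiv:1001.0714.

\bibitem{MSW2} M. Meyer, C. Sch\"utt and E.~M. Werner, {\em New affine measures of symmetry for
convex bodies}, Adv. Math. 228 (2011).

\bibitem{Mo} O. Mordhorst, {\em New results on affine invariant points}, Israel J. Math. 219 (2017);
arXiv:1509.06023.

\bibitem{OA} OpenAI, {\em The Mahler conjecture for general convex bodies}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{Sa} E. Safronenko, {\em Extremal convex bodies for affine measures of symmetry},
arXiv:1908.01058.

\bibitem{Sch} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, second edition,
Cambridge University Press, 2014.

\bibitem{Vi} C. Villani, {\em Topics in Optimal Transportation}, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
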